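# Random walks and the SKT cross-diffusion system: any dimension, large solutions, optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansaye, Bertolino and Moussa proved that repulsive random walks with births and deaths converge to a two-species cross-diffusion system. Their theorem requires dimension one and a smallness condition on the solution. It gives a mean-square error of order $N^{-1/2}$, where $N$ is the population scale per site. For the full two-species Shigesada–Kawasaki–Teramoto (SKT) system, we prove convergence in every dimension, without smallness, and with no relation between $N$ and the mesh $1/M$. For smooth solutions the mean-square error is $O(N^{-1}+M^{-4})$, which is optimal. For any number of species and general rates, Petrovskii's parabolicity condition suffices when $N\ge C(\log M)^3$, and does not suffice when $N\le\log M$.

## 1. Introduction

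### 1.1 The model

Fix $d,n\ge1$. For integers $M\ge3$ and $N\ge1$, let $h=1/M$ and $\Lambda=(h\mathbb Z/\mathbb Z)^d\subset\mathbb T^d$. Let $NU_i(t,x)$ be the number of individuals of species $i\in\{1,\dots,n\}$ at $x\in\Lambda$. Each such individual

- jumps to each of the $2d$ neighbours of $x$ at rate $M^2\mu_i(U(t,x))$;
- gives birth at $x$ at rate $b_i(U(t,x))$;
- dies at rate $m_i(U(t,x))$.

We assume throughout:

**(H)** The functions $\mu_i,b_i,m_i:\mathbb R_+^n\to\mathbb R_+$ are globally Lipschitz, $\mu_i\ge\alpha>0$, and $b_i\le\rho+\vartheta m_i$ with $\rho\ge0$ and $0\le\vartheta<1$.

The expected limit is
$$\partial_tu=\Delta\Phi(u)+R(u),\qquad \Phi_i(y)=y_i\mu_i(y),\quad R_i(y)=y_i(b_i(y)-m_i(y)).\tag{1}$$
A *solution* is a continuous function $u:[0,T]\times\mathbb T^d\to\mathbb R^n_+$ satisfying (1) in distributions. We write $u_0=u(0)$. The SKT system [SKT] corresponds to
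$$\mu_i(y)=a_{i0}+\sum_{j=1}^na_{ij}y_j,\qquad a_{i0}>0,\quad a_{ij}\ge0,\tag{2}$$
with $b_i$ constant and $m_i$ affine with nonnegative coefficients. For local existence of smooth solutions with data of any size, see [A, GM].

Let $\pi_M$ denote multilinear interpolation. We use the same error as [BBM]:
$$\mathrm{Err}=\mathbb E\Big[\sup_{t\le T}\|\pi_MU(t)-u(t)\|^2_{H^{-1}(\mathbb T^d)}+\int_0^T\|\pi_MU-u\|^2_{L^2(\mathbb T^d)}\,dt\Big].$$

### 1.2 Previous results

The lattice approach was proposed by Daus, Desvillettes and Dietert [DDD]. Bansaye, Moussa and Muñoz-Hernández [BMM] proved convergence for $d=1$, without reactions, for small solutions and $N\gg M^2$. They also gave rough general estimates whose constants grow rapidly with $M$.

The best result known to me is Theorem 3 of Bansaye, Bertolino and Moussa [BBM]. It takes $d=1$ and $n=2$, with $\mu_1=\mu_1(y_2)\ge\alpha_1$ and $\mu_2=\mu_2(y_1)\ge\alpha_2$ of Lipschitz constants $L_1,L_2$. It assumes (H), further conditions on the rates, $u\in C_tH^2_x\cap L^2_tH^3_x$, the smallness condition
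$$L_1L_2\|u_1\|_\infty\|u_2\|_\infty<\alpha_1\alpha_2,\tag{3}$$
and a tail bound on the initial mass $Y_0=M^{-1}\sum_{i,x}U_i(0,x)$:
$$\mathbb P(Y_0\ge L)\le C(ML)^{-p_0}\quad\text{for all }L\ge L_0,\text{ with }p_0>3.\tag{4}$$
Its conclusion is that, for some $\delta_M\to0$,
$$\mathrm{Err}\le Ce^{\exp(cT)}\big(\mathbb E\|\pi_MU(0)-u_0\|_{H^{-1}}^2+\delta_M+TN^{-1/2}\big).$$
Higher dimensions are left open there.

A different microscopic model, moderately interacting diffusions, is treated in any dimension in [CDHJ], and its fluctuations in [Hu]. Both works need smallness and an interaction range that shrinks only logarithmically with the number of particles.

### 1.3 New results

On $\Lambda$, write $[f]=M^{-d}\sum_xf(x)$ and $\langle f,f'\rangle=[f\cdot f']$. Lebesgue norms and convolutions on $\Lambda$ refer to this normalized measure. Let $\Delta_M$ be the nearest-neighbour Laplacian of mesh $h$, and set
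$$Gf=c_0[f]+(-\Delta_M)^{-1}(f-[f]),\qquad\|f\|_{-1}^2=\langle f,Gf\rangle,\qquad c_0=\sum_{\xi\in\mathbb Z^d}e^{-16|\xi|^2}\ge1 .$$
This choice of $c_0$ makes the kernel of $G$ nonnegative. The initial error is
$$I_0=\mathbb E\big[\|\zeta\|_{-1}^2+\|G\zeta\|_\infty^3\big],\qquad\zeta=U(0)-u_0|_\Lambda .$$
We call the data *standard* if the $NU_i(0,x)$ equal $\lfloor Nu_{0,i}(x)\rfloor$, or are independent Poisson variables with means $Nu_{0,i}(x)$. For standard data $I_0\le C/N$ (Section 3).

The deterministic consistency error $\omega_M$ is defined in (12). It always tends to $0$. It is $O(M^{-\beta})$ if $u$ is uniformly $\beta$-Hölder in $x$, with $\beta\le1$. It is $O(M^{-2})$ if the rates are $C^2$ and $u\in L^\infty_tW^{2,\infty}_x$.

**Definition.** A state $p^*\in\mathbb R^n_+$ is *coercive* if there is a symmetric positive definite matrix $S$ such that
$$(y-p)\cdot S\big(\Phi(y)-\Phi(p)\big)\ge\sum_i\mu_i(y)(y_i-p_i)^2\tag{5}$$
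for all $y\in\mathbb R^n_+$ and all $p\in\mathbb R^n_+$ in a neighbourhood of $p^*$.

**Theorem 1.** Let $d,n\ge1$, and let $u$ be a solution with values in a compact set $K$ of coercive states. For all $M\ge3$ and $N\ge1$,
$$\mathrm{Err}\le Ce^{CT}\big(I_0+\omega_M^2+N^{-1}\big).$$
The constant $C$ depends only on $d$, $n$, the rates, $K$ and a modulus of continuity of $u$.

**Proposition 2.** Let $n=2$.

(a) For the SKT rates (2), **every** state is coercive.

(b) For the rates of [BBM], every state with $L_1L_2p_1^*p_2^*<\alpha_1\alpha_2$ is coercive.

**Corollary 3.** (a) Consider the two-species SKT system in any dimension, with standard data. For every solution, $\mathrm{Err}\to0$ as $M,N\to\infty$ at arbitrary relative speeds. If $u\in L_t^\infty W_x^{2,\infty}$, then
$$\mathrm{Err}\le Ce^{CT}(N^{-1}+M^{-4}).$$

(b) Under the hypotheses of [BBM, Theorem 3],
$$\mathrm{Err}\le Ce^{CT}\big(\mathbb E\|\pi_MU(0)-u_0\|_{H^{-1}}^2+M^{-2}+N^{-1}\big).$$

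Under a mild relation between $M$ and $N$, parabolicity along the solution is enough.

**Theorem 4.** Let $d,n\ge1$ and $\mu_i\in C^2$. Let $u$ be a Hölder continuous solution satisfying Petrovskii's condition: all eigenvalues of $D\Phi(u(t,x))$ have positive real part. There are $c,C>0$, depending on the rates, $u$ and $T$, such that for $N\ge C(\log M)^3$,
$$\mathrm{Err}\le C\Big(I_0+\mathbb P\big(\|\zeta\|_\infty>c/\log M\big)+\omega_M^2+N^{-1}\Big).$$
For standard data, $\mathrm{Err}\le C(\omega_M^2+N^{-1})$.

This covers (2) for every $n$, without smallness or detailed balance, because Petrovskii's condition always holds there (cf. [CJ]). Indeed, if all $p_i>0$, then $D\Phi(p)$ is similar to $(\mu_i(p)\delta_{ij}+a_{ij}p_j)_{ij}$. By Gershgorin's theorem its eigenvalues have real part at least $\min_ia_{i0}$. This extends to $\mathbb R^n_+$ by continuity.

**Proposition 5.** In every dimension:

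(a) Neither term of the rate $N^{-1}+M^{-4}$ can be improved in general.

(b) There are smooth rates satisfying (H) and a constant solution satisfying Petrovskii's condition such that, with $\zeta=0$, $\liminf\mathrm{Err}>0$ along every sequence with $N\to\infty$ and $N\le\log M$.

Thus Theorem 1 needs some hypothesis beyond parabolicity along $u$. I do not determine the exact threshold between $\log M$ and $(\log M)^3$, and I treat only second moments.

**Method.** We use the $H^{-1}$ duality method of [PS, BMM], and the observation of [BBM] that a particle move is very small in $H^{-1}$. There are two new ingredients.

First, we weight the $H^{-1}$ norm by a non-diagonal matrix depending on $u$. For SKT rates, an algebraic identity then gives (5) with no restriction on the size of $y$ or $p$.

Second, all superlinear error terms are absorbed once the potential $G(U-u)$ is uniformly small. We obtain this smallness from an exponential supermartingale. It is a stochastic counterpart of the maximum principle for the potential of the total mass used in [CGV].

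## 2. Coercivity

**Proof of Proposition 2.** Put $z=y-p$ and $F=\Phi(y)-\Phi(p)$. Since $S$ can be rescaled, it suffices to prove (5) up to a positive factor.

(a) We have
$$F_1=(\mu_1(y)+a_{11}p_1)z_1+a_{12}p_1z_2,\qquad F_2=(\mu_2(y)+a_{22}p_2)z_2+a_{21}p_2z_1 .$$
If $a_{21}=0$, take $S=\mathrm{diag}(1,s)$ with $s$ large and use Young's inequality. The case $a_{12}=0$ is symmetric.

Otherwise let $a_0=a_{10}+a_{20}$, $k=p_1^*+p_2^*$ and
$$S=\begin{pmatrix}s_1&-k\\-k&s_2\end{pmatrix},\qquad s_1=\frac{a_0+k(2a_{11}+a_{21})}{a_{12}},\qquad s_2=\frac{a_0+k(2a_{22}+a_{12})}{a_{21}} .$$
Then $s_1s_2>k^2$, so $S$ is positive definite. Expanding $\mu_i(y)$ around $p$ gives
$$z_2F_1=(\mu_1(p)+a_{11}p_1)z_1z_2+a_{11}z_2z_1^2+a_{12}y_1z_2^2,$$
$$z_1F_2=(\mu_2(p)+a_{22}p_2)z_1z_2+a_{22}z_1z_2^2+a_{21}y_2z_1^2 .$$
Therefore
$$\begin{aligned}z\cdot SF={}&\big\{s_1(\mu_1(y)+a_{11}p_1)-k(a_{11}z_2+a_{21}y_2)\big\}z_1^2\\&+\big\{s_2(\mu_2(y)+a_{22}p_2)-k(a_{22}z_1+a_{12}y_1)\big\}z_2^2+a_0(p_1+p_2-k)z_1z_2 .\end{aligned}$$
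Since $z_2\le y_2$ and $a_{12}y_2\le\mu_1(y)$,
$$k(a_{11}z_2+a_{21}y_2)\le(a_{12}s_1-a_0)y_2\le(s_1-a_0/a_{12})\mu_1(y).$$
The same argument applies to the second brace. Hence
$$z\cdot SF\ge\frac{a_0}{a_{12}}\mu_1(y)z_1^2+\frac{a_0}{a_{21}}\mu_2(y)z_2^2+a_0(p_1+p_2-k)z_1z_2 .$$
The last coefficient vanishes at $p=p^*$, so the last term is absorbed for $p$ near $p^*$.

(b) Choose $l_i>L_ip_i^*$ with $l_1l_2<\alpha_1\alpha_2$, and let $S=\mathrm{diag}(1/l_1,1/l_2)$. We have $F_i=\mu_i(y)z_i+p_i(\mu_i(y)-\mu_i(p))$. So for $p$ near $p^*$,
$$z\cdot SF\ge\sum_i\frac{\mu_i(y)z_i^2}{l_i}-2|z_1z_2|\ge\Big(1-\sqrt{\tfrac{l_1l_2}{\alpha_1\alpha_2}}\Big)\sum_i\frac{\mu_i(y)z_i^2}{l_i}.\qquad\square$$

**Lemma 6.** In the setting of Theorem 1, there are $r>0$ and a smooth symmetric matrix field $S(t,x)$ with $C^{-1}I\le S\le CI$ and $|\partial_tS|+|\nabla S|\le C$, such that (5) holds with $S(t,x)$ whenever $|p-u(t,x)|\le r$. In the setting of Theorem 4 the same holds with the extra restriction $|y-u(t,x)|\le r$.

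*Proof.* In the second setting, let $K$ be the range of $u$. For $p^*\in K$ and $A=D\Phi(p^*)$, Lyapunov's matrix $S_0=\int_0^\infty e^{-sA^\top}e^{-sA}ds$ satisfies $z\cdot S_0Az=|z|^2/2$. So a multiple of $S_0$ satisfies (5) when both $y$ and $p$ are near $p^*$.

In both settings, compactness gives $r>0$ and a finitely-valued Borel map $p^*\mapsto S_{p^*}$ on $K$ such that (5) holds with $S_{p^*}$ for $|p-p^*|\le2r$. In the second setting we also require $|y-p^*|\le2r$.

Extend $u$ to be constant in time on each side of $[0,T]$. Convolve $S_{u(t,x)}$ with a smooth probability density supported in a ball so small that $u$ varies by at most $r$ on each of its translates. Inequality (5) is preserved under averages of $S$. $\square$

## 3. Discrete tools

Constants never depend on $M$, $N$ or $U(0)$. In Sections 3–6, their dependence on $T$ is displayed.

We use two standard inequalities for a locally square-integrable martingale $\mathcal N$ with $\mathcal N_0=0$ and continuous predictable bracket.

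- *Lenglart* [RY, Proposition IV.4.7]: $\mathbb E\sup_{s\le t}|\mathcal N_s|\le3\,\mathbb E\langle\mathcal N\rangle_t^{1/2}$.
- *Bernstein* [vdG, Lemma 2.1]: if the jumps are bounded by $j$ and $\langle\mathcal N\rangle_t\le v$, then $\mathbb P(|\mathcal N_t|\ge a)\le2e^{-a^2/(2v+2aj)}$.

**The Green kernel.** Let $\nabla_kf=M(f(\cdot+he_k)-f)$, let $\nabla_k^*$ be its adjoint, and let $\Delta_k=-\nabla_k^*\nabla_k$. Then $\Delta_M=\sum_k\Delta_k$. The eigenvalues of $-\Delta_M$ are
$$\lambda_\xi=4M^2\sum_k\sin^2(\pi\xi_k/M)\in[16|\xi|^2,4\pi^2|\xi|^2],\qquad\xi\in\mathbb Z^d\cap(-M/2,M/2]^d.$$
Let $q_s\ge0$ be the kernel of $P_s=e^{s\Delta_M}$. The kernel of $G$ is $g=c_0+\int_0^\infty(q_s-1)ds$, and
$$0\le g\le CM^{d-1},\qquad[g]=c_0,\qquad\|\nabla_kg\|_1\le C.\tag{6}$$
For positivity, use $q_s\ge0$ for $s\le1$ and $|q_s-1|\le\sum_{\xi\ne0}e^{-s\lambda_\xi}$ for $s\ge1$. The upper bound follows from $g\le c_0+\sum_{\xi\neq0}\lambda_\xi^{-1}$. Finally, $q_s$ is a product of one-dimensional kernels, so Cauchy–Schwarz and Plancherel in the $k$-th variable give
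$$\|\nabla_kq_s\|_1\le\Big(\sum_{j\in\mathbb Z}4\pi^2j^2e^{-32j^2s}\Big)^{1/2}\le Cs^{-3/4}e^{-s},$$
which is integrable.

Fourier expansion also gives $\|f\|_{-1}^2=c_0|[f]|^2+\sum_k\|\nabla_kGf\|_2^2$, $\|\Delta_kGf\|_2\le\|f\|_2$ and, for $s>0$,
$$\|P_sGf\|_\infty\le C_s\|f\|_{-1},\qquad Gf-P_sGf=\int_0^s(P_{s'}f-[f])\,ds'.\tag{7}$$

**A Gagliardo–Nirenberg inequality.** We have
$$\|\nabla_kf\|_4^2\le C\|f\|_\infty\|\Delta_kf\|_2.\tag{8}$$
Indeed, for scalar $f$ write $\|\nabla_kf\|_4^4=\langle f,\nabla_k^*(\nabla_kf)^3\rangle$. Since $|a^3-b^3|\le\frac32(a^2+b^2)|a-b|$, this is at most $3\|f\|_\infty\|\nabla_kf\|_4^2\|\Delta_kf\|_2$.

**Jump sizes.** Since $\|\nabla_k^*f\|_{-1}\le\|f\|_2$,
$$\|\mathbf 1_{x+he_k}-\mathbf 1_x\|_{-1}^2\le h^{d+2},\qquad\|\mathbf 1_x\|_{-1}^2=h^{2d}g(0)\le c_0h^d.\tag{9}$$

**Interpolation.** Uniformly in $M$,
$$\|\pi_Mf\|_{L^2}\asymp\|f\|_2,\qquad\|\pi_Mf\|_{H^{-1}}\asymp\|f\|_{-1}.\tag{10}$$
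Indeed, the Fourier coefficient of $\pi_Mf$ at $\xi\in\mathbb Z^d$ is $\hat f(\xi\bmod M)\prod_k\mathrm{sinc}^2(\pi\xi_k/M)$. These weights sum to $1$ over each residue class. The representative in $(-M/2,M/2]^d$ has minimal length in its class and has weight at least $(2/\pi)^{2d}$.

**The reference solution.** We use Steklov averages, as in finite-difference theory [JS]. Let $T_k$ be convolution in $x_k$ with $M(1-M|x_k|)_+$, so that $T_k\partial_k^2=\Delta_k$. Let $\bar u=(T_1\cdots T_du)|_\Lambda$. It is nonnegative, bounded, $C^1$ in time, and
$$\partial_t\bar u=\Delta_M\Phi(\bar u)+R(\bar u)+\sum_{k=1}^d\Delta_kf_k+f_0,\tag{11}$$
where $f_k=(\prod_{l\ne k}T_l)\Phi(u)-\Phi(\bar u)$ and $f_0=(\prod_lT_l)R(u)-R(\bar u)$ on $\Lambda$. Define
$$\omega_M=\sup_{t\le T}\Big(\sum_{k=0}^d\|f_k\|_\infty+\|\pi_M\bar u-u\|_{L^\infty}\Big).\tag{12}$$
This is bounded by a constant times the spatial modulus of continuity of $u$ at $h$. If $u,\Phi(u),R(u)\in L^\infty_tW_x^{2,\infty}$, Taylor's formula and the evenness of the kernel give $\omega_M\le Ch^2$.

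From now on, write
$$Z=U-\bar u,\qquad\psi=GZ,\qquad\mathcal Z(s,t)=\sup_{[s,t]}\|Z\|_{-1}^2+\int_s^t\|Z\|_2^2 .$$
By (10) and (12),
$$\mathrm{Err}\le C\,\mathbb E\mathcal Z(0,T)+C(1+T)\omega_M^2,\qquad\mathbb E\big[\|Z(0)\|_{-1}^2+\|\psi(0)\|_\infty^3\big]\le C(I_0+\omega_M^2).\tag{13}$$
Also $|[Z]|\le\|\psi\|_\infty$, because $[\psi]=c_0[Z]$.

**Standard data.** For rounded data, $\|\zeta\|_\infty\le C/N$. For Poisson data, $\mathbb E\|\zeta\|_{-1}^2\le C\,\mathbb E\|\zeta\|_2^2\le C/N$. Moreover, by (6), $G\zeta_i(x)$ is a compensated Poisson sum whose jumps and variance are at most $C/(NM)$. By Bernstein's inequality its $L^{2d+2}(\mathbb P)$ norm is at most $C(NM)^{-1/2}$. Summing over $x$ gives $\mathbb E\|G\zeta\|_\infty^{2d+2}\le CN^{-d-1}$. In both cases $I_0\le C/N$.

## 4. An a priori bound

In Sections 4–7 we condition on $U(0)$, so it is deterministic. Set
$$W=\sum_iU_i,\quad\phi=\sum_i\Phi_i(U),\quad B=\sum_iU_ib_i(U),\quad D=\sum_iU_im_i(U).$$
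By (H), $B\le\rho W+\vartheta D$, $\phi\ge\alpha W$ and $\phi+D\le CW(1+W)$.

Choose $L\ge1$ such that $\vartheta(3y^2+3y+1)\le3y^2-3y$ for $y\ge L$. The process $Y=[W]+L$ jumps by $\pm1/(NM^d)$ at rates $NM^d[B]$ and $NM^d[D]$. So the generator $\mathcal L$ satisfies
$$\mathcal LY^3\le[B](3Y^2+3Y+1)-[D](3Y^2-3Y)\le7\rho Y^3.$$
Only finitely many states have mass below a given level. Hence the process does not explode, and
$$\mathbb E\big([W(t)]^3\big)\le Ce^{Ct}(1+[W(0)]^3).\tag{14}$$

**Lemma 7.** Let $X$ be $W$ or $Z$, and write $dX=\mathfrak a\,dt+d\mathcal M$ with $\mathcal M$ a local martingale. Let $\mathcal B_t$ be a deterministic $C^1$ family of scalar products. Put $\mathcal E=\mathcal B_t(X,X)$ and
$$\Gamma=\sum_{\text{transitions}}(\text{rate})\times\mathcal B_t(\text{jump of }X,\text{jump of }X).$$
Suppose that, before a stopping time $\sigma\le T$,
$$\dot{\mathcal B}_t(X,X)+2\mathcal B_t(X,\mathfrak a)+\mathcal D\le C\mathcal E+\mathcal H,\qquad\Gamma\le\tfrac1{100}\mathcal D+\mathcal H,$$
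where $\mathcal D,\mathcal H\ge0$ are continuous functions of $(t,U(t))$. Then
$$\mathbb E\Big[\sup_{t\le\sigma}\mathcal E+\int_0^\sigma\mathcal D\Big]\le C'e^{C'T}\Big(\mathcal E(0)+\mathbb E\int_0^\sigma\mathcal H\Big).$$

*Proof.* By localization we may assume that the mass is bounded up to $\sigma$. Itô's formula gives
$$\mathcal E(t)=\mathcal E(0)+\int_0^t\big(\dot{\mathcal B}(X,X)+2\mathcal B(X,\mathfrak a)\big)+2\mathcal N_t+\sum_{s\le t}\mathcal B_s(X_s-X_{s-},X_s-X_{s-}),$$
where $\mathcal N=\int\mathcal B_s(X_{s-},d\mathcal M_s)$. The last sum is increasing and has compensator $\int\Gamma$. By Cauchy–Schwarz, $d\langle\mathcal N\rangle\le\mathcal E\Gamma\,dt$.

Let $J(t)=\sup_{s\le t\wedge\sigma}(\mathcal E(s)+\int_0^s\mathcal D)$. Lenglart's and Young's inequalities give
$$2\,\mathbb E\sup_{s\le t\wedge\sigma}|\mathcal N_s|\le\tfrac12\mathbb EJ(t)+18\,\mathbb E\int_0^{t\wedge\sigma}\Gamma.$$
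Hence
$$\big(\tfrac12-\tfrac{19}{100}\big)\mathbb EJ(t)\le\mathcal E(0)+C\int_0^t\mathbb EJ+20\,\mathbb E\int_0^\sigma\mathcal H.$$
Grönwall's lemma concludes the proof. $\square$

**Lemma 8.** For every stopping time $\sigma$, on $\{\sigma\le T\}$,
$$\mathbb E\big(\mathcal Z(\sigma,T)\mid\mathcal F_\sigma\big)\le Ce^{CT}\big(1+\|Z(\sigma)\|_{-1}^2+|[Z(\sigma)]|^3\big).$$

*Proof.* Take $X=W$ and $\mathcal B=\langle\cdot,G\cdot\rangle$. The drift is $\mathfrak a=\Delta_M\phi+B-D$. Since $GW\ge0$,
$$2\langle GW,\mathfrak a\rangle\le-2[W\phi]+2[W][\phi]+2\rho\|W\|_{-1}^2-2(1-\vartheta)\langle GW,D\rangle.$$
By distinguishing the sites where $W\ge2[W]$, we get $2[W]\phi\le W\phi+C(1+[W]^3)$. So the first hypothesis of Lemma 7 holds with
$$\mathcal D=[W\phi]+2(1-\vartheta)\langle GW,D\rangle,\qquad\mathcal H=C(1+[W]^3).$$

By (9), $\Gamma\le2d[\phi]+h^dg(0)[\rho W+2D]$. For every $\delta>0$ we have $\phi\le\delta W\phi+C_\delta$ and $D\le\delta WD+C_\delta$. Also $h^dg(0)W\le GW$ and $h^dg(0)\le c_0$. So the second hypothesis holds after enlarging $C$.

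Now $\|U\|_{-1}\le\|W\|_{-1}$ because $g\ge0$, and $\alpha\|U\|_2^2\le\mathcal D$. Lemma 7 and (14) yield
$$\mathbb E\Big[\sup_{t\le T}\|U\|_{-1}^2+\int_0^T\|U\|_2^2\Big]\le Ce^{CT}\big(1+\|U(0)\|_{-1}^2+|[U(0)]|^3\big).$$
The lemma follows from the strong Markov property and the boundedness of $\bar u$. $\square$

## 5. The weighted energy estimate

Put $\mathcal R=\|Z(0)\|_{-1}^2+\omega_M^2+N^{-1}$, and take $r$ and $S$ from Lemma 6.

**Proposition 9.** There are $\varepsilon\in(0,1]$ and $N_0$ with the following property. Suppose $N\ge N_0$, $\omega_M\le r/2$ and $|[Z(0)]|\le1$. Let $\sigma$ be a stopping time such that $\|\psi(t)\|_\infty\le\varepsilon$ for all $t\in[0,T]$ with $t<\sigma$. In the setting of Theorem 4, assume also $\|Z(t)\|_\infty\le r/2$ for these $t$. Then
$$\mathbb E\mathcal Z(0,\sigma\wedge T)\le Ce^{CT}\mathcal R,\tag{15}$$
$$\mathbb E\mathcal Z(0,T)\le Ce^{CT}\big(\mathcal R+\mathbb P(\sigma\le T)\big).\tag{16}$$

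*Proof.* We apply Lemma 7 to $X=Z$, with
$$\mathcal B_t(f,f')=\sum_k\langle\nabla_kGf,S(t)\nabla_kGf'\rangle+[f]\cdot[f'],\qquad\mathcal D=\sum_i[\mu_i(U)Z_i^2]\ge\alpha\|Z\|_2^2.$$
Then $\mathcal B_t(f,f)\asymp\|f\|_{-1}^2$ and $\dot{\mathcal B}_t(Z,Z)\le C\mathcal E$. By (11), the drift is
$$\mathfrak a=\Delta_MF+Q-\sum_k\Delta_kf_k-f_0,\qquad F=\Phi(U)-\Phi(\bar u),\quad Q=R(U)-R(\bar u).$$

*The test function.* We have $\mathcal B_t(Z,f)=\langle\chi,f\rangle$, where
$$\chi=GV+[Z],\qquad V=\sum_k\nabla_k^*(S\nabla_k\psi).$$
Since $[V]=0$, we have $\Delta_M\chi=-V$. The discrete product rule gives
$$V=SZ+w,\qquad w=-S[Z]+\sum_k(\nabla_k^*S)\,(\nabla_k\psi)(\cdot-he_k).$$
By (8) and $|[Z]|^2\le\|\psi\|_\infty\|Z\|_2$,
$$\|w\|_2^2\le C\mathcal E,\qquad\|w\|_4^2\le C\|\psi\|_\infty\|Z\|_2.\tag{17}$$
The product rule also gives
$$GV=S\psi-[S\psi]-\sum_kG\nabla_k^*\big((\nabla_kS)\,\psi(\cdot+he_k)\big).$$
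By (6), the kernel of $G\nabla_k^*$ is bounded in $L^1$. Therefore
$$\|\chi\|_\infty\le C\|\psi\|_\infty,\qquad\|\chi\|_2^2\le C\|\psi\|_2^2\le C\mathcal E.\tag{18}$$

*Diffusion.* By Lemma 6,
$$\langle\chi,\Delta_MF\rangle=-\langle SZ,F\rangle-\langle w,F\rangle\le-\mathcal D+|\langle w,F\rangle|.$$
Since $F_i=\mu_i(U)Z_i+\bar u_i(\mu_i(U)-\mu_i(\bar u))$, we have $\sum_i[F_i^2/\mu_i(U)]\le C\mathcal D$. Also $\mu_i(U)\le C(1+|Z|)$. By Young's inequality and (17),
$$|\langle w,F\rangle|\le\tfrac18\mathcal D+C\|w\|_2^2+C\|Z\|_2\|w\|_4^2\le\tfrac18\mathcal D+C\mathcal E+C\|\psi\|_\infty\mathcal D.$$

*Reaction.* By (H), $|Q|\le C(|Z|+|Z|^2)$. So (18) gives
$$|\langle\chi,Q\rangle|\le\tfrac18\mathcal D+C\mathcal E+C\|\psi\|_\infty\mathcal D.$$

*Consistency.* We have $\|\Delta_k\chi\|_2\le\|V\|_2\le C\|Z\|_2$ and $\|\chi\|_2\le C\|Z\|_2$. Thus
$$\Big|\Big\langle\chi,\sum_k\Delta_kf_k+f_0\Big\rangle\Big|\le\tfrac18\mathcal D+C\omega_M^2.$$

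Altogether, for some $C_1\ge1$,
$$\dot{\mathcal B}(Z,Z)+2\mathcal B(Z,\mathfrak a)\le-\big(\tfrac54-C_1\|\psi\|_\infty\big)\mathcal D+C\mathcal E+C\omega_M^2.$$
Choose $\varepsilon=1/(4C_1)$. By (9),
$$\Gamma\le\frac CN[\phi+B+D]\le\frac CN(1+\mathcal D).$$
For $N_0$ large, Lemma 7 therefore applies with $\mathcal H=C(\omega_M^2+N^{-1})$. This proves (15).

A jump changes $[Z]$ by at most $1$, so $|[Z(\sigma)]|\le2$ on $\{\sigma\le T\}$. By Lemma 8,
$$\mathbb E\big(\mathbf 1_{\sigma\le T}\mathcal Z(\sigma,T)\big)\le Ce^{CT}\big(\mathbb P(\sigma\le T)+\mathbb E\mathcal Z(0,\sigma\wedge T)\big).$$
Together with (15), this proves (16). $\square$

## 6. The potential stays small

For $d\ge2$, the norm $\|Z\|_{-1}$ does not control $\|\psi\|_\infty$ uniformly in $M$. The next lemma shows that it does so along the dynamics, with high probability. We use the convention $\inf\emptyset=\infty$.

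**Lemma 10.** For every $\varepsilon>0$ there are $\kappa\in(0,1)$ and $C_\varepsilon$ with the following property. Let $\sigma_1=\inf\{t\le T:\mathcal Z(0,t)\ge\kappa\}$. If $\|\psi(0)\|_\infty\le\kappa$, then
$$\mathbb P\big(\exists t\le T:\ t<\sigma_1,\ \|\psi(t)\|_\infty\ge\varepsilon\big)\le C_\varepsilon(1+T)/N.$$

*Proof.* Let $\tau\in(0,\frac12]$ satisfy $\vartheta(1+\tau)\le1$. It will be fixed at the end, and the constants $c,C$ below do not depend on it. By (7), we can choose $\kappa\le\tau$ such that
$$\|P_{\alpha\tau}\psi(t)\|_\infty\le\tau\qquad\text{for }t<\sigma_1.\tag{19}$$

*Lower bound.* For $t<\sigma_1$ we have $Z_i\ge-\|u\|_\infty$ and $|[Z]|\le1$. The identity in (7) and (19) give $\psi_i(t)\ge-C\tau$.

*A supermartingale.* Fix a species $i$, a site $x_0$ and an integer $0\le j\le T/\tau$. Let $t_0=(j-1)_+\tau$ and $t_1=(j+1)\tau$. For $t\in[t_0,t_1]$ put
$$v(t)=\alpha(j\tau-t)_+,\qquad\varphi_t=e^{2\rho(t_1-t)}(P_{v(t)}g)(x_0-\cdot)\ge0.$$
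We have $\partial_vP_vg=\Delta_MP_vg=1-q_v\le1$, and $v'\in\{-\alpha,0\}$. So for every number $\mu\ge\alpha$ and almost every $t$,
$$\partial_t\varphi+\mu\Delta_M\varphi=-2\rho\varphi+e^{2\rho(t_1-t)}(\mu+v')\big(1-q_v(x_0-\cdot)\big)\le-2\rho\varphi+e^{4\rho\tau}\mu.\tag{20}$$
By (6), we can take $\gamma=c\tau M^{1-d}$ such that $\gamma\varphi\le\tau$. Put
$$\theta=\gamma NM^d=c\tau NM,\qquad\Pi_t=\prod_{x\in\Lambda}(1+\gamma\varphi_t(x))^{NU_i(t,x)}.$$
Summing over moves, births and deaths gives the exact formula
$$\frac{(\partial_t+\mathcal L)\Pi}{\Pi}=\sum_x\frac{\gamma NU_i}{1+\gamma\varphi}\Big\{\partial_t\varphi+\mu_i(U)\Delta_M\varphi+\varphi\big((1+\gamma\varphi)b_i(U)-m_i(U)\big)\Big\}.$$
Here $(1+\gamma\varphi)b_i-m_i\le2\rho$. By (20), the right side is at most $\theta e^{4\rho\tau}[\Phi_i(U)]$. Therefore
$$\frac{\Pi_t}{\Pi_{t_0}}\exp\Big(-\theta e^{4\rho\tau}\int_{t_0}^t[\Phi_i(U)]\Big)$$
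is a nonnegative supermartingale starting from $1$. With probability at least $1-e^{-\theta\tau}$, it stays below $e^{\theta\tau}$ on $[t_0,t_1]$.

*Upper bound.* Work on that event, and let $t\in[j\tau,t_1\wedge T]$ with $t<\sigma_1$. Then $v(t)=0$. Take logarithms and use $(1-\tau)a\le\log(1+a)\le a$ for $0\le a\le\tau$. This gives
$$(1-\tau)\,GU_i(t,x_0)\le e^{4\rho\tau}\Big(P_{v(t_0)}GU_i(t_0,x_0)+\int_{t_0}^t[\Phi_i(U)]\Big)+\tau.$$
We bound the right side using three facts.

- The integral is at most $C\int_{t_0}^t(1+\|Z\|_2^2)\le C\tau$.
- We have $P_{v(t_0)}\psi_i(t_0)\le\tau$. This follows from (19) if $j\ge1$, and from the hypothesis on $\psi(0)$ if $j=0$.
- By (7), $|P_{v(t_0)}G\bar u(t_0)-G\bar u(t)|\le C\tau+c_0\varpi(2\tau)$, where $\varpi$ is a modulus of continuity of $u$ in time.

Since $G\bar u$ is bounded, we obtain $\psi_i(t,x_0)\le C(\tau+\varpi(2\tau))$.

Now fix $\tau$ so small that the lower and upper bounds imply $\|\psi(t)\|_\infty<\varepsilon$. A union bound over $i,x_0,j$ shows that the exceptional probability is at most
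$$n(1+T/\tau)M^de^{-c\tau^2NM}\le C_\varepsilon(1+T)/N.\qquad\square$$

**Proof of Theorem 1.** Take $\varepsilon,N_0$ from Proposition 9 and $\kappa$ from Lemma 10. We claim that
$$\mathbb E\mathcal Z(0,T)\le Ce^{CT}\big(\mathcal R+\|\psi(0)\|_\infty^3\big).\tag{21}$$
If $N<N_0$, or $\omega_M>r/2$, or $\|\psi(0)\|_\infty>\kappa$, then the last bracket is bounded below by a positive constant. In that case (21) follows from Lemma 8 with $\sigma=0$.

Otherwise let $\sigma_2=\inf\{t\le T:\|\psi(t)\|_\infty\ge\varepsilon\}$ and $\sigma=\sigma_1\wedge\sigma_2$. Suppose $\sigma\le T$. By right-continuity, either $\mathcal Z(0,\sigma)\ge\kappa$ or the event of Lemma 10 occurs. Markov's inequality, (15) and Lemma 10 give $\mathbb P(\sigma\le T)\le Ce^{CT}\mathcal R$. Then (16) gives (21).

Finally, average (21) over $U(0)$ and use (13). $\square$

**Proof of Corollary 3.** Part (a) follows from Theorem 1, Proposition 2(a) and the bounds on $I_0$ and $\omega_M$.

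For (b), condition (3) and Proposition 2(b) show that Theorem 1 applies. Since $H^2(\mathbb T)\subset W^{1,\infty}(\mathbb T)$, we have $\omega_M\le C/M$. For $d=1$ the kernel $g$ is bounded, so $\|G\zeta\|_\infty\le C\min(\|\zeta\|_{-1},1+Y_0)$. Splitting according to whether $Y_0\ge L_0$ and using (4), we get
$$I_0\le C\,\mathbb E\|\zeta\|_{-1}^2+CM^{-p_0}.$$
By (10), $\|\zeta\|_{-1}\le C\|\pi_MU(0)-u_0\|_{H^{-1}}+C\omega_M$. $\square$

## 7. Proof of Theorem 4

Constants may now depend on $T$. Let $\ell=\log M\ge1$. Fix $\beta\in(0,1)$ such that
$$|u(t,x)-u(s,x')|\le C(|t-s|^{1/2}+|x-x'|)^\beta.$$
Then $\omega_M\le Ch^\beta$. We control $\|Z\|_\infty$ by the classical method of freezing coefficients, and then apply Proposition 9.

**Step 1: kernel bounds.** The matrices $A=D\Phi(u(t,x))$ form a compact set with spectra in the open right half-plane. So $|e^{-sA}|\le Ce^{-cs}$ uniformly. Let $K_s$ be the matrix kernel of $e^{sA\Delta_M}$, whose Fourier multiplier is $e^{-s\lambda_\xi A}$. Fourier inversion and Plancherel give
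$$\|K_s\|_\infty\le CM^d,\qquad\int_0^T\Big(\|K_s\|_2^2+\sum_k\|\nabla_kK_s\|_2^2\Big)ds\le CM^d.\tag{22}$$
With $\varrho_s=(s+h^2)^{1/2}$ and $|x|$ the distance to $0$ on the torus, we also have
$$\|K_s\|_1\le C,\qquad\big\|(1+|x|/\varrho_s)\Delta_kK_s\big\|_1\le C\varrho_s^{-2}.\tag{23}$$

To prove (23), put $s'=M^2s$, $\Omega_k(\xi)=2-2\cos\xi_k$ and $\Omega=\sum_k\Omega_k$, for $\xi\in[-\pi,\pi]^d$. For $m\in\{0,1\}$, the function $h^{d+2m}(-\Delta_k)^mK_s(hj)$ is the $M$-periodization in $j\in\mathbb Z^d$ of the Fourier coefficients of $\Omega_k^me^{-s'\Omega A}$. We have $\Omega\asymp|\xi|^2$, $|\nabla\Omega_k|\le C|\xi|$, and all higher derivatives of $\Omega_k$ are bounded. Hence, for every multi-index $\nu$,
$$\big|\partial_\xi^\nu\big(\Omega_k^me^{-s'\Omega A}\big)\big|\le C_\nu(1+s')^{|\nu|/2-m}e^{-cs'|\xi|^2}.$$
Integrating by parts up to $d+2$ times bounds the $j$-th Fourier coefficient by
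$$C(1+s')^{-m-d/2}\big(1+|j|/\sqrt{1+s'}\big)^{-d-2}.$$
Summing over $j$ proves (23).

**Step 2: reductions.** Let $\eta\in(0,\frac12)$ be a small constant, to be fixed below, with $c_0\eta\le\varepsilon$ and $\eta\le r/2$. Put
$$a=\eta^2/\ell,\qquad\sigma=\inf\{t\le T:\|Z(t)\|_\infty\ge\eta/\ell\}.$$
If $\ell\omega_M>a$, then $\omega_M\le Ch^\beta$ forces $M$ to be bounded. So $\omega_M$ is bounded below, and Lemma 8 suffices. If $\|\zeta\|_\infty>a$, we also use Lemma 8; this produces the probability term in the theorem, with $c=\eta^2$.

We may thus assume $\ell\omega_M\le a$ and $\|Z(0)\|_\infty\le2a$. By (13) and (16), it remains to prove $\mathbb P(\sigma\le T)\le C/N$.

**Step 3: the noise.** Before $\sigma$, the density $U$ is bounded. So the transitions affecting a given site have total rate at most $CNM^2$. Choose a time grid of mesh $c_1ah^2$, with $c_1\le1$ so small that this rate integrates to at most $Na/4$ over a grid interval. By the exponential Markov inequality, the probability of more than $Na$ such transitions in one interval, up to time $\sigma$, is at most $e^{-Na/2}$.

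For a grid time $t$ and a site $x_0$, take $A=D\Phi(u(t,x_0))$ and set
$$\Xi(t,x_0)=\int_0^{t\wedge\sigma}(K_{t-s}*d\mathcal M_s)(x_0),$$
where $\mathcal M$ is the martingale part of $U$. This is the terminal value of a martingale. By (22), its jumps are at most $Ch^d\sup_s\|K_s\|_\infty/N\le C/N$, and its bracket is at most
$$\frac{Ch^d}N\int_0^T\Big(\|K_s\|_2^2+\sum_k\|\nabla_kK_s\|_2^2\Big)ds\le\frac CN.$$
Bernstein's inequality gives $\mathbb P(|\Xi(t,x_0)|>a)\le Ce^{-cNa^2}$.

So, outside an event of probability at most $Ca^{-1}M^{d+2}e^{-cNa^2}$, all the $|\Xi(t,x_0)|$ are at most $a$ and all the transition counts are at most $Na$. We work outside this event. Since $|\partial_t\bar u|\le CM^2$, each $Z(\cdot,x)$ then varies by at most $Ca$ on each grid interval, up to and including time $\sigma$.

**Step 4: the bootstrap.** For a grid time $t\le\sigma\wedge T$, Duhamel's formula reads
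$$Z(t,x_0)=\Big\{K_t*Z(0)+\int_0^t\Big(\sum_k\Delta_kK_{t-s}*(F-AZ-f_k)+K_{t-s}*(Q-f_0)\Big)ds\Big\}(x_0)+\Xi(t,x_0).$$
For $s<t$ we have $|Q|\le C|Z|$. Since $\Phi\in C^2$ and $\omega_M\le Ch^\beta$, we also have
$$|F-AZ|(s,x)\le C\eta^2\ell^{-2}+C\varrho_{t-s}^\beta\big(1+|x-x_0|/\varrho_{t-s}\big)\|Z(s)\|_\infty.$$
Using (23) and $\int_0^T\varrho_s^{-2}ds\le C\ell$, we obtain
$$\|Z(t)\|_\infty\le Ca+C\int_0^t(t-s+h^2)^{\beta/2-1}\|Z(s)\|_\infty\,ds.$$
By Step 3, and because the mesh is at most $h^2$, this extends to all $t\le\sigma\wedge T$ with a larger $C$.

Multiply by $e^{-Lt}$, with $L$ so large that $C\int_0^\infty s^{\beta/2-1}e^{-Ls}ds\le\frac12$, and take the supremum. This gives $\|Z\|_\infty\le C_2a$ on $[0,\sigma\wedge T]$, with $C_2$ independent of $\eta$. Fix $\eta<1/C_2$. Then $\|Z(\sigma\wedge T)\|_\infty<\eta/\ell$, so $\sigma>T$.

Consequently, for $N\ge C\ell^3$ with $C$ large,
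$$\mathbb P(\sigma\le T)\le CM^{d+3}e^{-cN/\ell^2}\le Ce^{-cN^{1/3}/2}\le C/N.$$
For standard data, $\mathbb P(\|\zeta\|_\infty>a)$ obeys the same bound: it vanishes for rounded data, and Bernstein's inequality applies to Poisson data. $\square$

## 8. Proof of Proposition 5

**(a)** Take independent species with $\mu_i=1$ and $b_i=m_i=0$. Take Poisson data and $u_i=2+e^{-4\pi^2t}\cos2\pi x_1$. The particles move independently, so $NU_i(t,x)$ is Poisson with mean at least $N$. By (10),
$$\mathbb E\|\pi_MU-u\|_{L^2}^2=\mathbb E\|\pi_M(U-\mathbb EU)\|_{L^2}^2+\|\pi_M\mathbb EU-u\|_{L^2}^2\ge\frac cN+\|\pi_M\mathbb EU-u\|_{L^2}^2.$$
On each cell, $\pi_M\mathbb EU$ is affine in $x_1$. For large $M$, we have $|\partial_1^2u_i|\ge c_T>0$ on a fixed proportion of the cells. So the last term is at least $c_T'M^{-4}$.

**(b)** Take $n=1$, no births or deaths, and $U(0)=u\equiv1$. Let $\mu$ be smooth, with
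$$2^{-7}\le\mu\le1,\qquad\mu=1\text{ on }[0,\tfrac98],\qquad\mu=2^{-7}\text{ on }[\tfrac54,\infty).$$
Then $\Phi'(1)=1$. We use the entropy-production argument of [GPV].

The configuration $\eta=NU$ is a zero-range process with $NM^d$ particles. It is reversible for the probability measure
$$\nu(\eta)\propto\prod_x\prod_{j=1}^{\eta_x}\frac1{j\,\mu(j/N)}.$$
By the multinomial formula, the normalizing sum is at most $(2^7e/N)^{NM^d}$. The initial configuration has weight at least $N^{-NM^d}$. So the initial relative entropy with respect to $\nu$ is at most $CNM^d$.

Let $f_t$ be the density of the law of $\eta(t)$ with respect to $\nu$. For a fixed site $x$, let $\eta^j$ be obtained from $\eta$ by moving $j$ particles from $x$ to $x'=x+he_1$. Put
$$J_x(t)=\sum_{\eta:\,\eta_x\ge1}\nu(\eta)\Big(\sqrt{f_t(\eta^1)}-\sqrt{f_t(\eta)}\Big)^2.$$
Every allowed move has rate at least $2^{-7}M^2$. Reversibility and the inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ give
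$$\frac d{dt}\sum_\eta\nu f_t\log f_t\le-cM^2\sum_xJ_x.$$
Hence
$$M^{-d}\sum_x\int_0^TJ_x\,dt\le CN/M^2.\tag{24}$$

Let $E_x$ be the set of configurations with $\eta_x,\eta_{x'}\in[7N/8,9N/8]$. Take $\eta\in E_x$, and write $k=\eta_x$ and $l=\eta_{x'}$. Then
$$\frac{\nu(\eta)}{\nu(\eta^j)}\le\binom{k+l}k\le2^{9N/4}\quad(0\le j\le k),\qquad\frac{\nu(\eta)}{\nu(\eta^k)}\le2^{9N/4}\,2^{-7(N/2-1)}=2^{7-5N/4}.$$
The last bound holds because at least $N/2-1$ integers lie in $[5N/4,k+l]$. By Cauchy–Schwarz,
$$f_t(\eta)\le2f_t(\eta^k)+2k\sum_{j<k}\Big(\sqrt{f_t(\eta^{j+1})}-\sqrt{f_t(\eta^j)}\Big)^2.$$
Multiply by $\nu(\eta)$ and sum over $E_x$. A given configuration equals $\eta^j$ for at most $3N$ pairs $(\eta,j)$. So
$$\mathbb P(\eta(t)\in E_x)\le CN2^{-5N/4}+CN^22^{9N/4}J_x(t).$$
With (24), this gives
$$M^{-d}\sum_x\int_0^T\mathbb P(\eta(t)\in E_x)\,dt\le CTN2^{-5N/4}+CN^32^{9N/4}M^{-2}.$$
The right side tends to $0$ if $N\to\infty$ and $M\ge e^N$, since $\frac94\log2<2$.

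Outside $E_x$ we have $|U(x)-1|^2+|U(x')-1|^2\ge1/64$. Therefore
$$\liminf\ \mathbb E\int_0^T\|U-1\|_2^2\,dt\ge T/128,$$
and (10) concludes the proof. $\square$

## References

[A] H. Amann, Dynamic theory of quasilinear parabolic equations II. Reaction-diffusion systems, *Differential Integral Equations* 3 (1990).

[BBM] V. Bansaye, A. Bertolino, A. Moussa, Stability of non-conservative cross diffusion model and approximation by stochastic particle systems, arXiv:2510.07138.

[BMM] V. Bansaye, A. Moussa, F. Muñoz-Hernández, Stability of a cross-diffusion system and approximation by repulsive random walks: a duality approach, *J. Eur. Math. Soc.*, DOI 10.4171/JEMS/1540.

[CDHJ] L. Chen, E. S. Daus, A. Holzinger, A. Jüngel, Rigorous derivation of population cross-diffusion systems from moderately interacting particle systems, *J. Nonlinear Sci.* 31 (2021).

[CGV] M. C. Caputo, T. Goudon, A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, *Anal. PDE* 12 (2019).

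[CJ] X. Chen, A. Jüngel, When do cross-diffusion systems have an entropy structure?, *J. Differential Equations* 278 (2021).

[DDD] E. S. Daus, L. Desvillettes, H. Dietert, About the entropic structure of detailed balanced multi-species cross-diffusion equations, *J. Differential Equations* 266 (2019).

[GM] I. Gallagher, A. Moussa, The Cauchy problem for quasi-linear parabolic systems revisited, arXiv preprint (2024).

[GPV] M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, *Comm. Math. Phys.* 118 (1988).

[Hu] F. Huber, Gaussian fluctuations of the moderately interacting Shigesada–Kawasaki–Teramoto particle system around the mollified mean-field limit, arXiv:2611.08601.

[JS] B. S. Jovanović, E. Süli, *Analysis of Finite Difference Schemes*, Springer, 2014.

[PS] M. Pierre, D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, *SIAM J. Math. Anal.* 28 (1997).

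[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[SKT] N. Shigesada, K. Kawasaki, E. Teramoto, Spatial segregation of interacting species, *J. Theoret. Biol.* 79 (1979).

[vdG] S. van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, *Ann. Statist.* 23 (1995).
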